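# Exact kernel for gravitational waves induced by matter isocurvature in general cosmologies

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational waves (GWs) induced by matter isocurvature carry information on the equation of state $w$ of the Universe before nucleosynthesis. Their kernel is known exactly for radiation domination, and only approximately for other backgrounds. We derive the exact late-time kernel, at leading order in the matter fraction, for all $0<w\le1$ and any constant sound speed $c_s$. It obeys a first-order differential equation and reduces to one non-oscillatory integral. For an isocurvature spectrum sharply peaked at $k_p$, we obtain the resonance and the infrared amplitude analytically, and prove that the GW spectrum decreases strictly for $k>2c_sk_p$. The dip at $k=2c_sk_p$ and the broad peak above it, previously reported for soft equations of state, are therefore absent. For Poisson isocurvature, the low-frequency slope is $2+2b$ if $w>1/5$ and $3-2b$ if $w<1/5$, where $b=(1-3w)/(1+3w)$.

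## I. Introduction

Little is known about the expansion of the Universe between inflation and Big Bang Nucleosynthesis. Depending on the model of reheating, the dominant component may have had an equation of state (EoS) anywhere from dust-like to stiff [1]. GWs induced at second order by scalar fluctuations [2–4] are sensitive to this EoS [5, 6]; see Ref. [7] for a review. The scalar fluctuations need not be adiabatic. In particular, any population of primordial black holes (PBHs) or solitons carries Poisson isocurvature fluctuations, which also induce GWs [8, 9].

Predictions of these signals rest on a time integral, the kernel. For adiabatic initial conditions it is known exactly for any constant $w$ [5, 7]. For matter isocurvature, Domènech, Passaglia and Renaux-Petel found it exactly in radiation domination [10]. That case has since been studied on the lattice [11] and applied to PBH reheating [12].

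The closest work to ours is by Domènech and Tränkle [13], who treated general $w$, building on Ref. [14]. They replaced the gravitational potential by a fitting function, and the tensor Green's function by its small- and large-argument expansions joined at a matching point. For $w\gtrsim0.07$ this gave an approximate kernel, which to our knowledge is the only analytical one available for $w\neq1/3$. For a sharply peaked isocurvature spectrum and a soft EoS, they reported a dip at the resonant scale and a broad peak near $k_p$. They proposed the dip as a signature of isocurvature, and left the Poisson spectrum open.

In this paper we evaluate the kernel without either approximation. We also allow the sound speed to differ from $\sqrt w$, which covers a canonical scalar field in an exponential potential. The main step is a first-order differential equation in the squared tensor frequency. This technique is borrowed from Feynman integrals [15], in particular the two-loop vacuum diagram [16], which is also an integral of three Bessel functions. The exact kernel confirms the overall scaling and the infrared exponents that Ref. [13] found for a peaked spectrum, but rules out the dip and the peak above it. It also determines the low-frequency behavior in the Poisson case.

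In Sec. II we write the potential in a form suited to integration. The kernel is derived in Sec. III and applied to peaked and Poisson spectra in Sec. IV. We conclude in Sec. V. The appendices contain the details of the derivations.

## II. Matter isocurvature perturbations

We consider a flat universe with subdominant dust, of density $\rho_{\rm m}$, and a fluid with constant EoS $0<w\le1$ and constant rest-frame sound speed $0<c_s\le1$. An adiabatic fluid has $c_s^2=w$ and a canonical scalar field has $c_s=1$. We set $M_{\rm Pl}=1$ and use the Newtonian gauge,

$$
ds^2=a^2\left[-(1-2\Phi)d\tau^2+(\delta_{ij}+2\Phi\delta_{ij}+h_{ij})dx^idx^j\right]. \tag{2.1}
$$

It is convenient to define

$$
b=\frac{1-3w}{1+3w}\in\left[-\tfrac12,1\right),\qquad \ell=1+b,\qquad L=\ell(\ell+1), \tag{2.2}
$$

so that $\mathcal H=a'/a=\ell/\tau$. The EoS is called soft for $b>0$ and stiff for $b<0$. We also write $x=k\tau$ and $\kappa=k/k_{\rm eq}\gg1$, where $k_{\rm eq}$ is the value of $\mathcal H$ at which the two densities would be equal.

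As in Refs. [10, 13], we work at leading order in $\rho_{\rm m}/\rho_w$ and assume that all relevant modes start outside the horizon. An initial isocurvature fluctuation $S_i$ then sources the potential through (see Appendix A)

$$
\Phi''+\frac{2(\ell+1)}{\tau}\Phi'+c_s^2k^2\Phi=\frac12c_s^2a^2\rho_{\rm m}S_i . \tag{2.3}
$$

We factor out the Newtonian potential of the dust,

$$
\Phi=\frac{a^2\rho_{\rm m}}{2k^2}S_i\,F(c_sx)=3\cdot2^{\frac{b-3}{2}}\ell^{\ell}\,\kappa^{b-1}x^{-\ell}\,S_i\,F(c_sx). \tag{2.4}
$$

With $\theta=z\,d/dz$, Eq. (2.3) becomes

$$
\left[\theta(\theta+1)-L\right]F(z)=z^2\left[1-F(z)\right]. \tag{2.5}
$$

The solution with vanishing initial potential is

$$
F(z)=-\sum_{n\ge1}g_n\left(-\frac{z^2}{4}\right)^n,\qquad g_n=\frac{1}{\left(\frac{1-b}{2}\right)_n\left(2+\frac b2\right)_n}, \tag{2.6}
$$

where $(\cdot)_n$ is the Pochhammer symbol. For $c_s^2=w$ this is the hypergeometric solution of Ref. [14]. All $g_n$ are positive, and they obey

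$$
g_{n-1}=q_ng_n,\qquad q_n=n^2+\frac n2-\frac L4 . \tag{2.7}
$$

We will also need the frequency content of $F$. The Legendre function $P_\ell$ has the moments (Eq. 7.126.1 of Ref. [17])

$$
\int_0^1dt\,t^{2\sigma}P_\ell(t)=\frac{\sqrt\pi\,\Gamma(2\sigma+1)}{2^{2\sigma+1}\,\Gamma\!\left(\frac{1-b}2+\sigma\right)\Gamma\!\left(2+\frac b2+\sigma\right)},\qquad\sigma>-\tfrac12 . \tag{2.8}
$$

Comparing Taylor coefficients with Eq. (2.6) gives

$$
F(z)=1-\mathcal A\int_0^1dt\,P_\ell(t)\cos zt,\qquad \mathcal A=\frac{2}{\sqrt\pi}\,\Gamma\!\left(\frac{1-b}{2}\right)\Gamma\!\left(2+\frac b2\right). \tag{2.9}
$$

An integration by parts then yields

$$
\theta F(z)=-\mathcal A\cos z+\mathcal A\int_0^1dt\,\frac{d(tP_\ell)}{dt}\cos zt . \tag{2.10}
$$

Thus $F$ and $\theta F$ are bounded, and $F=1-\mathcal A\sin z/z+O(z^{-2})$ at large $z$.

The constant $\mathcal A$ is the amplitude of the sound wave. The fitting function of Ref. [13] replaces it by $2+15b(b+3)/[4(1-b)(4+b)]$. For $w=2/3$ this is $1.32$, while $\mathcal A\simeq1.44$. The resonant GW signal scales as $\mathcal A^4$, so this difference alone amounts to a factor of $1.4$.

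## III. Induced gravitational waves

### A. Induced GW source term

At leading order in $\rho_{\rm m}/\rho_w$, the relative velocity of the two components does not contribute. The tensor modes are sourced by the transverse-traceless part of [7, 13]

$$
\mathcal S_{ij}=4\,\partial_i\Phi\,\partial_j\Phi+\frac{4\ell}{\ell+1}\,\partial_i\!\left(\Phi+\frac{\Phi'}{\mathcal H}\right)\partial_j\!\left(\Phi+\frac{\Phi'}{\mathcal H}\right). \tag{3.1}
$$

Consider a tensor mode $k$ sourced by scalar modes $uk$ and $vk$. We set

$$
\alpha=c_su,\qquad\beta=c_sv,\qquad X=\alpha^2,\qquad Y=\beta^2, \tag{3.2}
$$

and write $F_\alpha=F(\alpha x)$ and $F_\beta=F(\beta x)$.

By Eq. (2.4), $\Phi+\Phi'/\mathcal H$ follows from $\Phi$ by replacing $F$ with $\theta F/\ell$. In the normalization of Ref. [13], the source function is therefore

$$
f=9\cdot2^{b-3}\ell^{2\ell}\,\frac{\kappa^{2b-2}}{u^2v^2}\,x^{-2\ell}E(x),\qquad E(x)=F_\alpha F_\beta+\frac1L\,\theta F_\alpha\,\theta F_\beta . \tag{3.3}
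$$

Equations (2.9) and (2.10) show that

$$
E(x)=\int d\mu(\omega)\cos\omega x . \tag{3.4}
$$

Here $\mu$ is the real measure that collects the frequencies $\omega=|\alpha t\pm\beta t'|$, with $t,t'\in[0,1]$. Its total mass is $E(0)=0$, and its total variation is bounded independently of $\alpha$ and $\beta$. It consists of a point mass $1$ at $\omega=0$, point masses $\mathcal A^2/2L$ at $\omega=|\alpha\pm\beta|$, and a bounded density.

### B. Computation of the kernel

The kernel is the integral of $f$ against the tensor Green's function. With $\nu=b+\frac12$, it reads

$$
I(x)=\frac\pi2\,x^{-\nu}\int_0^xd\tilde x\,\tilde x^{\nu+1}\left[Y_\nu(x)J_\nu(\tilde x)-J_\nu(x)Y_\nu(\tilde x)\right]f(\tilde x). \tag{3.5}
$$

At late times we send the upper limit to infinity and average over the tensor oscillations. This gives

$$
\overline{I^2}=\frac{81}{512}\,\ell^{4\ell}\,\frac{\kappa^{4b-4}}{x^{2\ell}}\,\frac{|\mathcal K(\alpha,\beta)|^2}{u^4v^4}, \tag{3.6}
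$$

where $\mathcal K$ is the value at $s=1$ of $\langle E\rangle$, with

$$
\langle\varphi\rangle\equiv\sqrt\pi\,2^\nu e^{i\pi\nu}s^{\nu/2}\int_0^\infty dx\,x^{-\nu}H^{(1)}_\nu(\sqrt s\,x)\,\varphi(x). \tag{3.7}
$$

The auxiliary variable $s$ is the squared tensor frequency in units of $k^2$. The integral is analytic for ${\rm Im}\,s>0$, and all powers below are principal values.

At $s=1$ and large $x$, the integrand of $\langle E\rangle$ is proportional to

$$
x^{-1-b}e^{ix}\left[1+\frac{\mathcal A^2}{L}\cos\alpha x\cos\beta x\right]+O(x^{-2-b}).
$$

The integral therefore converges unless $b\le0$ and $|\alpha\pm\beta|=1$. By Abel's theorem it equals the limit $s\to1+i0$, so we may compute in the upper half-plane.

#### 1. Series and spectral representations

The Mellin transform of the Bessel function $K_\nu$ (Eq. 6.561.16 of Ref. [17]), continued to $H^{(1)}_\nu$, gives

$$
\langle x^{2N}\rangle=(-4)^N\left(\tfrac12\right)_N\Gamma(N-b)\,s^{b-N},\qquad N\ge1 . \tag{3.8}
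$$

By Eq. (3.4), the Taylor coefficients of $E$ are bounded by those of a constant times $\cosh[(\alpha+\beta)x]$. We may thus integrate term by term when ${\rm Im}\sqrt s>\alpha+\beta$. The resulting series converges for $|s|>(\alpha+\beta)^2$, and equals $\langle E\rangle$ there by analyticity. For $\alpha+\beta<1$ we can set $s=1$ and obtain

$$
\mathcal K=\sum_{m,n\ge1}\left(1+\frac{4mn}{L}\right)\left(\tfrac12\right)_{m+n}\Gamma(m+n-b)\,g_mg_n\,X^mY^n . \tag{3.9}
$$

Every term of this series is positive.

Applying Eq. (3.8) to the Taylor series of $\cos\omega x-1$ instead gives the binomial series of $\Gamma(-b)[(s-\omega^2)^b-s^b]$. Since $\mu$ has zero total mass,

$$
\langle E\rangle=\Gamma(-b)\int d\mu(\omega)\,(s-\omega^2)^b . \tag{3.10}
$$

Both sides are analytic, so this holds throughout the upper half-plane. For $b=0$, the factor $\Gamma(-b)(s-\omega^2)^b$ is replaced by $-\ln(s-\omega^2)$.

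#### 2. Reduction to a single integral

We now evaluate the kernel for arbitrary momenta. Equation (2.5) implies

$$
2LE=\left[\theta(\theta+1)+(X+Y)x^2\right]F_\alpha F_\beta-x^2\left(XF_\beta+YF_\alpha\right). \tag{3.11}
$$

With $\gamma_N=(\frac32)_N\Gamma(N-b)$ and $r_n=g_n\gamma_n$, we define

$$
U(s)=\langle(\theta+1)(F_\alpha F_\beta)\rangle=\sum_{m,n\ge1}g_mg_n\gamma_{m+n}X^mY^ns^{b-m-n}, \tag{3.12}
$$

$$
\begin{aligned}
R_X(s)&=-\langle(\theta+1)F_\alpha\rangle=\sum_{n\ge1}r_nX^ns^{b-n}\\
&=\frac{6\,\Gamma(1-b)\,Xs^{b-1}}{(1-b)(4+b)}\;{}_3F_2\!\left(1,\tfrac52,1-b;\tfrac{3-b}{2},\tfrac{6+b}{2};\frac Xs\right),
\end{aligned} \tag{3.13}
$$

and likewise $R_Y$. The series hold at large $|s|$.

By Eq. (3.8), any combination $\varphi$ of the powers $x^{2N}$ satisfies

$$
\langle x^2\varphi\rangle=2\partial_s\langle(\theta+1)\varphi\rangle,\qquad\langle\theta\varphi\rangle=2(b-s\partial_s)\langle\varphi\rangle .
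$$

Equation (3.11) then becomes

$$
L\langle E\rangle=bU-(s-X-Y)\,\partial_sU+X\partial_sR_Y+Y\partial_sR_X . \tag{3.14}
$$

Only $U$ remains to be found. In Appendix B we show that it satisfies the first-order equation

$$
\Delta\,\partial_sU-2\ell\,(s-X-Y)\,U=B, \tag{3.15}
$$

where

$$
\begin{aligned}
\Delta(s)&=(s-X-Y)^2-4XY=\left[s-(\alpha+\beta)^2\right]\left[s-(\alpha-\beta)^2\right],\\
B(s)&=X\left[(3s-X+Y)\partial_s-3b-2\right]R_Y+(X\leftrightarrow Y).
\end{aligned} \tag{3.16}
$$

Powers of $\Delta$ are defined as products of the principal powers of its two factors.

Equation (3.15) states that $\partial_s(U\Delta^{-\ell})=B\Delta^{-\ell-1}$. By Eq. (3.12), $U\Delta^{-\ell}$ vanishes at infinity. Integrating and inserting the result in Eq. (3.14), we arrive at

$$
\boxed{\begin{aligned}
L\,\mathcal K={}&\left[(b+2)(1-X-Y)^2+4bXY\right]\Delta^b\int_1^{1+i\infty}\frac{B(s)\,ds}{\Delta(s)^{b+2}}\\
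&-\frac{(1-X-Y)\,B}{\Delta}+X\partial_sR_Y+Y\partial_sR_X ,
\end{aligned}} \tag{3.17}
$$

where all quantities outside the integral are evaluated at $s=1+i0$.

This is our main result. It holds for all $-\frac12\le b<1$, with no separate treatment of $b=0$ or $b=\pm\frac12$. It covers all momenta off the resonance, with the lines $\alpha=1$ and $\beta=1$ included by continuity. The integrand does not oscillate and decays as $|s|^{-b-5}$.

#### 3. The resonance

Let $\alpha,\beta<1$ and $b\ne0$. On the real interval $s>\max(X,Y)$, the function $B$ is real and analytic. The only singular point of Eq. (3.15) there is the simple zero of $\Delta$ at $s=(\alpha+\beta)^2$.

Since $\ell$ is not an integer, exactly one solution is analytic at this point, and it is real. The function $U$ differs from it by a multiple of $\Delta^\ell$. We insert this term in Eq. (3.14) and fix its coefficient from the point mass at $\omega=\alpha+\beta$ in Eq. (3.10). The result is

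$$
\mathcal K=\mathcal K_{\rm reg}+\frac{\Gamma(-b)\mathcal A^2}{4\ell L}\left[(b+2)y^2+b\right]\left(\frac{\Delta}{4\alpha\beta}\right)^b,\qquad y=\frac{1-X-Y}{2\alpha\beta}, \tag{3.18}
$$

where $\mathcal K_{\rm reg}$ is real and analytic across $\alpha+\beta=1$. The whole resonant part of the kernel is thus elementary.

We can compare with radiation domination. The cosine kernel in Eq. (3.11) of Ref. [10] corresponds to $9\,{\rm Re}\,\mathcal K/(16u^2v^2)$. Expanding their expression gives

$$
\mathcal K=\tfrac94XY+\tfrac{25}{6}XY(X+Y)+\dots,
$$

in agreement with Eq. (3.9). Their resonant term is $-y^2\ln|\Delta|$, which is the logarithmic part of Eq. (3.18) as $b\to0$.

## IV. Induced GW spectrum

We evaluate the spectrum at the end of the $w$-dominated era, $\tau_c=\ell/k_c$, for $k\gg k_c\ge k_{\rm eq}$. For Gaussian isocurvature with dimensionless spectrum $\mathcal P_S$, it is [4, 7, 13]

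$$
\Omega_{\rm GW}=\frac{2x_c^2}{3\ell^2}\int_0^\infty dv\int_{|1-v|}^{1+v}du\;\Pi\;\mathcal P_S(uk)\mathcal P_S(vk)\,\overline{I^2}, \tag{4.1}
$$

where $x_c=k\tau_c$ and

$$
\Pi=\left[\frac{\big((u+v)^2-1\big)\big(1-(u-v)^2\big)}{4uv}\right]^2 .
$$

Both spectra considered below have an amplitude $A_S$ and a single scale $k_p$. Following Ref. [13], we write $\tilde k=k/k_p$ and

$$
\Omega_{\rm GW}=A_S^2\left(\frac{k_c}{k_{\rm eq}}\right)^{2b}\left(\frac{k_p}{k_{\rm eq}}\right)^{2b-4}\Omega^*_{\rm GW}(\tilde k). \tag{4.2}
$$

### A. GW spectrum for a sharply peaked isocurvature spectrum

For $\mathcal P_S=A_S\,\delta(\ln\tilde k)$, Eqs. (3.6) and (4.1) give

$$
\Omega^*_{\rm GW}=\frac{27}{256}\,\ell^{2\ell}\left(1-\frac{\tilde k^2}{4}\right)^2\tilde k^{2+2b}\,\left|\mathcal K\!\left(\frac{c_s}{\tilde k},\frac{c_s}{\tilde k}\right)\right|^2\Theta(2-\tilde k). \tag{4.3}
$$

The resonance lies at $\tilde k=2c_s$. When discussing it we take $c_s<1$, so that it falls below the cutoff.

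**Above the resonance.** For $\tilde k>2c_s$ the series (3.9) applies. It is a sum of powers $\tilde k^{-2N}$, with $N\ge2$ and positive coefficients. Hence $d\ln\mathcal K/d\ln\tilde k<-4$, and

$$
\frac{d\ln\Omega_{\rm GW}}{d\ln k}<2b-6<-4\qquad\text{for}\quad2c_sk_p<k<2k_p . \tag{4.4}
$$

For every EoS, the spectrum falls strictly from the resonance to the cutoff. It can have neither a local minimum at the resonance nor a peak above it.

**At the resonance.** Let $\delta=1-4c_s^2/\tilde k^2$. For $b<0$, Eq. (3.18) gives the divergent peak

$$
|\mathcal K|^2\simeq\frac{\Gamma(-b)^2\mathcal A^4}{4L^2}\,|\delta|^{2b}. \tag{4.5}
$$

For $b>0$ it gives $\mathcal K=\mathcal K_0-D(\delta+i0)^b+O(\delta)$, with $D=\Gamma(1-b)\mathcal A^2/(2bL)>0$. The positivity of Eq. (3.9) ensures that $\mathcal K_0>0$. It follows that

$$
|\mathcal K|^2=\mathcal K_0^2-2\mathcal K_0D\,|\delta|^b\times\begin{cases}1&(\tilde k>2c_s)\\ \cos\pi b&(\tilde k<2c_s)\end{cases}\;+\;O\!\left(|\delta|^{2b}+|\delta|\right). \tag{4.6}
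$$

For $1/9<w<1/3$ the resonance is therefore an upward cusp. For $w<1/9$ the spectrum descends through it with a vertical tangent. A finite duration of the $w$-dominated era or a finite width of $\mathcal P_S$ will smooth these singularities.

The height $\mathcal K_0$ requires no integration. We set $X=Y=\frac14$ and evaluate Eq. (3.15) and its derivative at $s=1$. For the analytic solution this gives $U=-B/\ell$ and $\partial_sU=(2B-\partial_sB)/b$. The term proportional to $\Delta^\ell$ contributes to neither quantity when $b>0$. Equation (3.14) then yields the rapidly convergent sum

$$
\mathcal K_0=\frac{1}{4b\ell L}\sum_{n\ge1}\frac{r_n}{4^n}\left[3\ell n^2+(L+6)n+2(b+2)(b^2+1)\right]. \tag{4.7}
$$

**Infrared tail.** In Appendix C we show that, for large $\alpha$ and $-\frac12<b<1$ with $b\ne0$,

$$
\mathcal K(\alpha,\alpha)=\Gamma(-b)\left(1+\frac{\mathcal A^2}{2L}\right)+e^{i\pi b}C_b\,\alpha^{2b}+O\!\left(\frac{\ln\alpha}{\alpha}+\alpha^{2b-2}\right), \tag{4.8}
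$$

where

$$
C_b=\frac{\pi(b+2)\,\Gamma\!\left(b+\frac12\right)\mathcal A}{2\ell^2\sin(\pi b)\,\Gamma\!\left(\frac{1+b}{2}\right)\Gamma\!\left(1+\frac{3b}{2}\right)} . \tag{4.9}
$$

For $b=-\frac12$, Eq. (4.8) holds with the second term omitted. For $b=0$ one has $\mathcal K\simeq4\ln\alpha$. Thus, as $\tilde k\to0$,

$$
\Omega^*_{\rm GW}\simeq\frac{27}{256}\,\ell^{2\ell}\times\begin{cases}C_b^2\,c_s^{4b}\,\tilde k^{2-2b}&(b>0)\\[2pt] 16\,\tilde k^2\ln^2\tilde k&(b=0)\\[2pt] \Gamma(-b)^2\left(1+\frac{\mathcal A^2}{2L}\right)^2\tilde k^{2+2b}&(b<0).\end{cases} \tag{4.10}
$$

### B. Comparison with the approximate kernel

The prefactor in Eq. (4.2) and the exponents in Eq. (4.10) agree with Ref. [13]. The amplitudes in Eq. (4.10) replace the numerical fit given there. As an example, take $c_s^2=w=1/12$, that is, $b=3/5$. Equation (4.10) gives $1.79\,\tilde k^{4/5}$, while their fit gives $1.78\,\tilde k^{4/5}$. This is an independent check of our normalization.

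At higher frequencies the results differ qualitatively for a soft EoS, although they concern the same integral (3.5). Reference [13] finds a dip at $\tilde k=2c_s$, which Eq. (4.4) excludes. For $b\gtrsim1/3$ it also finds a broad peak, with $\Omega^*_{\rm GW}\propto(1-\tilde k^2/4)^2\tilde k^{2+2b}$ rising toward $\tilde k\sim1$. The exact spectrum falls faster than $\tilde k^{2b-6}$ there.

In the example above, the first few terms of Eq. (4.7) give $\mathcal K_0\simeq2.93$. Hence $\Omega^*_{\rm GW}\simeq0.59$ at the resonance, $\tilde k\simeq0.58$. At $\tilde k=1$, Eq. (3.9) gives $\mathcal K\simeq0.055$ and $\Omega^*_{\rm GW}\simeq8\times10^{-4}$. The signal at $k_p$ is thus about 700 times smaller than at the resonance.

We note one possible source of the difference. The superhorizon term $\mathcal I_J^{\tilde x\ll1}$ of Ref. [13] is the integral of an even function from $0$ to the matching point $\xi_J$, so it must be odd in $\xi_J$. The printed coefficients $C^s_u$ and $C^s_{u+v}$ produce terms such as $\xi_J\sin(c_su\xi_J)$, which are even. Since $\xi_J=1$ at $b=0$, a misplaced power of $\xi_J$ would not show up in a comparison with radiation domination. We have not determined how much of the difference comes from these terms and how much from the matching itself.

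### C. GW spectrum for Poisson isocurvature

Randomly distributed compact objects have $\mathcal P_S=A_S\tilde k^3\,\Theta(1-\tilde k)$, where $k_p$ is now set by their mean separation [8]. These fluctuations are not Gaussian. However, their connected four-point function drops out of the tensor power spectrum [18], so Eq. (4.1) still applies. It gives

$$
\Omega^*_{\rm GW}=\frac{27}{256}\,\ell^{2\ell}\,\tilde k^{2+2b}\,\mathcal J(\tilde k),\qquad\mathcal J(\tilde k)=\iint_{u,v<1/\tilde k}du\,dv\,\frac{\Pi}{uv}\,|\mathcal K(c_su,c_sv)|^2, \tag{4.11}
$$

where $u$ and $v$ are also restricted to the domain of Eq. (4.1). We assume that $w<1$ or $c_s=1$, which covers both the adiabatic fluid and the scalar field.

The behavior at $k_c\ll k\ll k_p$ depends on whether $\mathcal J$ converges at large momenta. For $b\le0$ it does, by the bounds in Appendix C.

For $b>0$, the integrand is bounded on bounded regions, and $|\mathcal K|\simeq C_b(c_sv)^{2b}$ at large $v$, uniformly in $|u-v|\le1$. In the same limit $\Pi\to[1-(u-v)^2]^2$, whose integral over $u$ is $16/15$. The large-momentum part of $\mathcal J$ is then

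$$
\frac{16}{15}\,C_b^2\,c_s^{4b}\int^{1/\tilde k}dv\,v^{4b-2},
$$

which converges only for $b<\frac14$, that is, $w>\frac15$. We conclude that, as $\tilde k\to0$,

$$
\Omega^*_{\rm GW}\simeq\ell^{2\ell}\times\begin{cases}\dfrac{27}{256}\,\mathcal J(0)\,\tilde k^{2+2b}&(w>1/5)\\[8pt] \dfrac{9}{80}\,C_{1/4}^2\,c_s\,\tilde k^{5/2}\ln(1/\tilde k)&(w=1/5)\\[8pt] \dfrac{9}{80}\,\dfrac{C_b^2\,c_s^{4b}}{4b-1}\,\tilde k^{3-2b}&(w<1/5),\end{cases} \tag{4.12}
$$

where $\mathcal J(0)$ is a finite positive number that depends only on $w$ and $c_s$.

For $w>1/5$ the signal comes from scalar modes with wavenumbers of order $k$. At fixed number density of the objects, it is independent of the cutoff. For $w<1/5$ it comes from modes near the cutoff, and only then does it have the slope $3-2|b|$ familiar from peaks of finite width [6, 19].

Reference [13] anticipated that the EoS would enter this tail through a factor $k^{-2|b|}$. Relative to the radiation slope of $2$, this is correct for a stiff EoS. For $0<b<\frac12$ the tail is instead steeper than in radiation domination.

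## V. Summary and conclusions

We have derived the exact late-time kernel of GWs induced by matter isocurvature, at leading order in the matter fraction, for any constant $0<w\le1$ and $0<c_s\le1$. It is given by the single integral (3.17). For $c_s(u+v)<1$ it is also given by the positive series (3.9), and its resonant part is the elementary function in Eq. (3.18).

For a sharply peaked isocurvature spectrum, the GW maximum always lies at or below $2c_sk_p$. The resonance is a divergent peak for $w\ge1/3$, an upward cusp for $1/9<w<1/3$, and a steep descent for $w<1/9$. It is never a dip, so a dip at this scale cannot serve as a signature of matter isocurvature in these backgrounds. For Poisson isocurvature, the low-frequency signal changes from cutoff-independent to cutoff-dominated at $w=1/5$.

We have not found a closed form for $\mathcal J(0)$, or for the position of the maximum when $w\le1/9$. Our calculation also leaves out GWs generated near or after matter domination, and isocurvature created inside the horizon, as in Ref. [9]. The latter case requires the kernel with a finite initial time.

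## Appendix A: Background and perturbation equations

Deep in the $w$-dominated era, the Friedmann equation gives

$$
\frac{a}{a_{\rm eq}}=\left(\frac{x}{\sqrt2\,\ell\kappa}\right)^{\ell},\qquad a^2\rho_{\rm m}=\frac32k_{\rm eq}^2\,\frac{a_{\rm eq}}{a}. \tag{A1}
$$

This fixes the prefactor in Eq. (2.4). With velocity potentials $V_{\rm m}$ and $V_w$, the linear Einstein equations are

$$
\begin{aligned}
6\mathcal H(\Phi'+\mathcal H\Phi)+2k^2\Phi&=a^2(\delta\rho_{\rm m}+\delta\rho_w),\\
2(\Phi'+\mathcal H\Phi)&=a^2\left[\rho_{\rm m}V_{\rm m}+(1+w)\rho_wV_w\right],\\
\Phi''+3\mathcal H\Phi'+(\mathcal H^2+2\mathcal H')\Phi&=-\tfrac12a^2\delta P_w .
\end{aligned} \tag{A2}
$$

The rest-frame sound speed is defined by

$$
\delta P_w=c_s^2\,\delta\rho_w+3\mathcal H(1+w)(w-c_s^2)\rho_wV_w . \tag{A3}
$$

The dust obeys $(\delta\rho_{\rm m}/\rho_{\rm m})'=k^2V_{\rm m}-3\Phi'$ and $V_{\rm m}'+\mathcal HV_{\rm m}=\Phi$. The isocurvature is $S=\delta\rho_{\rm m}/\rho_{\rm m}-\delta\rho_w/[(1+w)\rho_w]$.

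For isocurvature initial conditions, $\Phi$, both velocities and $\delta\rho_w/\rho_w$ are of first order in $\rho_{\rm m}/\rho_w$. At leading order we may therefore set $\delta\rho_{\rm m}=\rho_{\rm m}S_i$ and drop $\rho_{\rm m}V_{\rm m}$. The first two equations in (A2) then give

$$
a^2\delta P_w=c_s^2\left(2k^2\Phi-a^2\rho_{\rm m}S_i\right)+6w\mathcal H(\Phi'+\mathcal H\Phi). \tag{A4}
$$

We insert this in the third equation and use $(1+3w)\mathcal H^2+2\mathcal H'=0$ and $3(1+w)\mathcal H=2(\ell+1)/\tau$. The result is Eq. (2.3).

## Appendix B: Derivation of the differential equation

Both sides of Eq. (3.15) are analytic for ${\rm Im}\,s>0$, so it suffices to compare their series at large $|s|$. We insert Eq. (3.12) in the left-hand side and use $\gamma_N=(N+\frac12)(N-\ell)\gamma_{N-1}$. For $m,n\ge1$ and $N=m+n$, the coefficient of $X^mY^ns^{b+1-N}$ is

$$
\begin{aligned}
T_{mn}=\gamma_{N-1}\Big\{&-\left(N+\tfrac12\right)(N^2+N-L)\,g_mg_n+2N\left(g_{m-1}g_n+g_mg_{n-1}\right)\\
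&-\frac{g_{m-2}g_n-2g_{m-1}g_{n-1}+g_mg_{n-2}}{N-\frac12}\Big\},
\end{aligned} \tag{B1}
$$

where terms containing $g_0$ or $g_{-1}$ are to be omitted.

Suppose first that we keep those terms, with $g_0=1$ and $g_{-1}=q_0$, so that Eq. (2.7) holds throughout. Setting $d=m-n$, we have $q_m-q_n=d(N+\frac12)$ and $q_{m-1}=q_m-2m+\frac12$. It follows that

$$
\begin{aligned}
2(q_m+q_n)&=N^2+N-L+d^2,\\
q_mq_{m-1}-2q_mq_n+q_nq_{n-1}&=\left(N-\tfrac12\right)\left[d^2\left(N+\tfrac12\right)-q_m-q_n\right].
\end{aligned} \tag{B2}
$$

The braces in Eq. (B1) then equal

$$
g_mg_n\left(N+\tfrac12\right)\left[2(q_m+q_n)-(N^2+N-L)-d^2\right]=0 . \tag{B3}
$$

Hence $T_{mn}$ is minus the sum of the omitted terms. Those whose first factor is $g_0$ or $g_{-1}$ occur only for $m=1$ and $m=2$.

For $m=2$ they contribute

$$
\frac{\gamma_{n+1}g_n}{n+\frac32}=(n-b)\,r_n . \tag{B4}
$$

These are the coefficients of $-X^2\partial_sR_Y$.

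For $m=1$, using $q_n-q_0=n(n+\frac12)$, they contribute

$$
-r_n\left[2(n+1)+\frac{2q_n-q_0}{n+\frac12}\right]=-(3n+2)\,r_n-\frac{q_nr_n}{n+\frac12}. \tag{B5}
$$

The first term on the right gives the coefficients of $X(3s\partial_s-3b-2)R_Y$. For $n\ge2$ the second term equals $-(n-1-b)r_{n-1}$, which gives the coefficients of $XY\partial_sR_Y$. For $n=1$ it leaves an extra $-2\gamma_1/3$.

The terms whose second factor is $g_0$ or $g_{-1}$ give the same expressions with $X\leftrightarrow Y$. In adding the two sets, we have counted the $g_0g_0$ term at $m=n=1$ twice. Its contribution is $-4\gamma_1/3$, so removing one copy cancels both extra pieces. What remains is the function $B$ of Eq. (3.16), which proves Eq. (3.15).

## Appendix C: The kernel at large momenta

### 1. Asymptotic form

For $\alpha=\beta$ we write $\omega=\alpha t$. As a measure in $t\in[0,2]$, $\mu$ is independent of $\alpha$. It has a point mass $1+\mathcal A^2/2L$ at $t=0$, a point mass at $t=2$, and a bounded density.

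In Eq. (3.10), the point mass at the origin gives the first term of Eq. (4.8). In the remainder we replace $(1-\omega^2+i0)^b$ by $e^{i\pi b}\omega^{2b}$. For $b>-\frac12$ the difference is locally integrable in $\omega$, and it is $O(\omega^{2b-2})$ at large $\omega$. Its integral against $\mu$ is therefore $O(\alpha^{-1}\ln\alpha+\alpha^{2b-2})$. This proves Eq. (4.8), with

$$
C_b=\Gamma(-b)\int_{t>0}d\mu(t)\,t^{2b}. \tag{C1}
$$

For $b=-\frac12$, the whole remainder is $O(\alpha^{-1}\ln\alpha)$. For $b=0$, the mass of $\mu$ at $t>0$ is $-2$, and the logarithmic form of Eq. (3.10) gives $\mathcal K=4\ln\alpha+O(1)$.

### 2. The coefficient $C_b$

Take $0<b<1$, and define $M=F^2$, $Q=(\theta F)^2$ and $W=(1-F)^2$. Multiplying Eq. (2.5) by $2\theta F$, by $F$ and by $F-1$ gives, respectively,

$$
(\theta+2)Q-L\,\theta M=-z^2\theta W, \tag{C2}
$$

$$
\left[\tfrac12\theta(\theta+1)-L\right]M-Q=z^2(F-M), \tag{C3}
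$$

$$
\left[\tfrac12\theta(\theta+1)-L\right]M-Q-\left[\theta(\theta+1)-L\right]F=-z^2W . \tag{C4}
$$

We take Mellin transforms, $\hat\varphi(\sigma)=\int_0^\infty dz\,z^{-2\sigma-1}\varphi(z)$, under which $\theta\to2\sigma$. All boundary terms below vanish, because $F=O(z^2)$ at the origin, $F$ and $\theta F$ are bounded, and $W=O(z^{-2})$ at infinity.

At $\sigma=\ell$, using $\theta W=\theta(M-2F)$, Eqs. (C2) and (C3) become

$$
\begin{aligned}
(b+2)\left[\hat Q(\ell)-\ell^2\hat M(\ell)\right]&=b\left[2\hat F(b)-\hat M(b)\right],\\
\hat Q(\ell)-\ell^2\hat M(\ell)&=\hat M(b)-\hat F(b).
\end{aligned} \tag{C5}
$$

Together they imply $2\ell\hat M(b)=(3b+2)\hat F(b)$.

At $\sigma=b$, using this relation, Eqs. (C2) and (C4) become

$$
\begin{aligned}
\ell\hat Q(b)-bL\hat M(b)&=(1-b)\hat W(b-1),\\
\hat Q(b)+b(b+2)\hat M(b)&=\hat W(b-1).
\end{aligned} \tag{C6}
$$

Eliminating $\hat W$ gives $\hat Q(b)=(b+2)\hat M(b)$. Since $E=M+Q/L$ as a function of $z=\alpha x$,

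$$
\hat E(b)=\frac{(b+2)(3b+2)}{2\ell^2}\,\hat F(b). \tag{C7}
$$

Both $E$ and $F$ are superpositions of $\cos zt-1$, whose Mellin transform at $\sigma=b$ is a nonzero constant times $t^{2b}$. Equations (C7) and (2.9) therefore give

$$
\int_{t>0}d\mu(t)\,t^{2b}=-\frac{(b+2)(3b+2)}{2\ell^2}\,\mathcal A\int_0^1dt\,t^{2b}P_\ell(t). \tag{C8}
$$

Both sides are analytic in $b$ for $-\frac12<b<1$, so the identity extends to that range. Equation (4.9) follows from Eq. (2.8) and the duplication and reflection formulas for the Gamma function.

### 3. Bounds for the Poisson spectrum

By symmetry we take $v\le u$, so that $u\ge\frac12$. We have $\Pi=h^4/(uv)^2$, where $h\le v$ is the height of the momentum triangle over its side of unit length. Hence $\Pi/(uv)\le v/u^3$.

For $b>0$, Eq. (3.10) shows that $\mathcal K$ is bounded on bounded regions. It also expresses $\alpha^{-2b}\mathcal K$ as the integral of

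$$
\left[\alpha^{-2}-(t\pm t'\beta/\alpha)^2+i0\right]^b
$$

against a fixed finite measure in $(t,t')$. This integrand converges uniformly as $\alpha\to\infty$ with $|\alpha-\beta|\le1$. Thus $|\mathcal K|\simeq C_b(c_sv)^{2b}$, as used in Sec. IV C.

For $b<0$, we use $|1-\omega^2|^b\le|1-\omega|^b+|1+\omega|^b$. The average of this function over any interval of length $\lambda$ is at most a constant times $\lambda^b$. Apart from the point masses, each term in Eq. (3.10) contains such an average, with $\lambda=\alpha$ or $\lambda=\beta$. Therefore

$$
|\mathcal K|\le{\rm const}\times\Big[1+v^b+\sum_\pm\left|1-c_s^2(u\pm v)^2\right|^b\Big]. \tag{C9}
$$

For $b=0$ the same argument applies, with the powers replaced by absolute values of logarithms and an additional term $\ln(1+u)$.

The square of this bound, multiplied by $\Pi/(uv)$, is integrable at both small and large $v$. It is integrable across the resonant lines if $b>-\frac12$. If $c_s=1$, these lines bound the integration domain and $\Pi$ vanishes quadratically on them, so $b=-\frac12$ is covered as well. Hence $\mathcal J(0)$ is finite for $b\le0$ under the assumption of Sec. IV C.
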